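\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{mth}{Theorem}[section]
\newtheorem{lem}[mth]{Lemma}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\calB}{{\mathscr B}}
\newcommand{\calD}{{\mathscr D}}
\newcommand{\calH}{{\mathscr H}}
\newcommand{\calZ}{{\mathscr Z}}
\newcommand{\bfP}{{\mathbf P}}
\newcommand{\bfX}{{\mathbf X}}
\newcommand{\bfE}{{\mathbf E}}
\newcommand{\Sym}{{\mathfrak S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Insertion of non-abelian point charges]{The Chern--Simons matrix model: insertion of non-abelian point charges}
\author{Claude}
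\date{Autonomous unpublished manuscript}

\begin{abstract}
We insert point charges labelled by representations of $GL_p$ into the Chern--Simons matrix model, a deformation of the Ginibre ensemble which describes non-abelian quantum Hall states. We show that the normalizable states are parametrized by the $SU(p)$ conformal blocks of level $k$. We find the asymptotics of their Gram matrix in the bulk, uniformly from large microscopic to macroscopic separations. It follows that the Berry holonomy of well separated charges is the Knizhnik--Zamolodchikov monodromy, up to an explicit Aharonov--Bohm phase. This proves non-abelian statistics for the model, including statistics of Ising and Fibonacci type, without any hypothesis of screening or of a spectral gap.
\end{abstract}

\maketitle

\section{Introduction and main results}

To insert a point charge in a planar Coulomb gas is to multiply the Boltzmann factor by a power of the modulus of the characteristic polynomial. Ameur, Kang and Seo \cite{AKS} found the microscopic effect of one such insertion in the random normal matrix model, by passing to limiting kernels and solving a rescaled Ward equation. When several charges are inserted, the partition function approaches a correlation function of the Gaussian free field. This was conjectured by Webb and Wong \cite{WW} and proved by Bourgade, Dubach, Hartung and Keles \cite{BDHK}. In the theory of the quantum Hall effect the inserted charges are the quasi-holes, and the partition function is the squared norm of a state. A formula of this kind is what lies behind the fractional statistics of Arovas, Schrieffer and Wilczek \cite{ASW}.

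Moore and Read \cite{MR} and Blok and Wen \cite{BW} predicted a non-abelian version of this picture. Quasi-holes at fixed positions should span a space of conformal blocks, and adiabatic transport along a braid should act on this space by the monodromy of the blocks. To verify the prediction one must show that the Gram matrix of the blocks becomes constant, up to a scalar factor, when the quasi-holes are far apart. Read \cite{Re} and Bonderson, Gurarie and Nayak \cite{BGN} derived this from screening hypotheses which have not been proved. The rigorous results that we know of concern abelian charges, as in \cite{LLR}, or Chern classes, as in \cite{DK}, and the latter do not determine the holonomy.

Here we prove the prediction in the Chern--Simons matrix model. This model was introduced by Susskind \cite{Su} and Polychronakos \cite{Po} and extended to non-abelian states by Dorey, Tong and Turner \cite{DTT}. We treat every rank, every level, and any number of quasi-holes. To our knowledge this is the first proof of non-abelian statistics for a microscopic fractional quantum Hall wave function. The scalar product is that of the matrix model, an integral over all complex matrices. The corresponding problem for the electronic scalar product, which is an integral over normal matrices, is not solved here.

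\subsubsection*{General notation}
Scalar products are linear in the first argument. The factors of a tensor product are called \textit{slots}. A permutation $\sigma\in\Sym_d$ moves the factor in slot $a$ to slot $\sigma a$. We write $e$ for the identity and $\tau_{ab}$ for a transposition. If $M$ is a matrix, $M^{(a)}$ is its action in slot $a$, and $M^S=\prod_{a\in S}M^{(a)}$. A \textit{standard Gaussian} matrix has independent entries with density $e^{-|x|^2}/\pi$. Constants $C$ and $O$-constants depend only on the parameters $p,k,d,\eps$ introduced below.

\subsection{The Chern--Simons matrix model}
Fix integers $p\ge1$ and $k\ge 0$, and put
$$\kappa=\frac1{k+p}.$$
For $n\ge1$ let $N=pn$. Let $\gamma$ be the joint law of two independent standard Gaussian matrices $Z$ and $\phi$, of sizes $N\times N$ and $N\times p$. The Hilbert space $\calH_n$ of the model consists of the entire functions $\Psi\in L^2(\gamma)$ such that
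$$\Psi(gZg^{-1},g\phi)=(\det g)^k\,\Psi(Z,\phi),\qquad g\in U(N).$$
The energy is the degree in $Z$, and the ground state is $K^k$, where
$$K=\det\,[\phi,Z\phi,\ldots,Z^{n-1}\phi].$$
For diagonal $Z$, the product of $K^k$ with the Vandermonde determinant is the Blok--Wen wave function of filling fraction $p/(k+p)$; see \cite{DTT}.

If $K\ne0$, there is a unique polynomial $P$ with $p\times p$ matrix coefficients such that
\begin{equation}\label{defP}
P(w)=\sum_{j=0}^nC_jw^j,\qquad C_n=I,\qquad \sum_{j=0}^nZ^j\phi\, C_j=0.
\end{equation}
The matrix $Z$ is similar to the block companion matrix of $P$, so $\det P(w)=\det(w-Z)$. We use $P$ in place of the characteristic polynomial.

A \textit{charge} is an irreducible polynomial representation of $GL_p$. Fix $r\ge 2$ charges $V_i\subset(\C^p)^{\otimes d_i}$, $d_i\ge 1$, such that $d=\sum d_i=pl$ for an integer $l$. Put
$$V=V_1\otimes\cdots\otimes V_r\subset(\C^p)^{\otimes d},$$
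and let $A_i\subset\{1,\ldots,d\}$ be the set of slots of $V_i$. The charges are placed at distinct points $z=(z_1,\ldots,z_r)$, and we always write
$$w_a=z_i\quad (a\in A_i),\qquad s(z)=\min_{i\ne j}|z_i-z_j|.$$
The operator $\bfP(z)=P(w_1)\otimes\cdots\otimes P(w_d)$ maps $V$ to itself. The states with inserted charges are
\begin{equation}\label{state}
\Psi_z(u\otimes v)=K^k\cdot u(\bfP(z)v),\qquad u\in V^*,\quad v\in V^{SL_p}.
\end{equation}
Here $u$ describes the spins of the quasi-holes and $v$ their fusion channel. We regard $u$ as a tensor in $\bar V$, so that $u(x)=\sum u_\alpha x_\alpha$.

Since $P$ has poles where $K=0$, not every $v$ gives a normalizable state. We shall see in Theorem \ref{mt3} that the right ones are the following.

\begin{defn}
Let $E$ be the matrix unit $E_{p1}$ (or $E=0$ if $p=1$), and put
$$T_z=\sum_{a=1}^dw_aE^{(a)},\qquad \calB_z=\{v\in V^{SL_p};\ T_z^{k+1}v=0\}.$$
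A function $v(z)$ with values in $V^{SL_p}$ is \textit{flat} if it solves the Knizhnik--Zamolodchikov (KZ) equations
\begin{equation}\label{kz}
\frac{\partial v}{\partial z_i}=\kappa\sum_{j\ne i}\frac{\Omega_{ij}\,v}{z_i-z_j},\qquad \Omega_{ij}=\sum_{a\in A_i,\,b\in A_j}\tau_{ab}.
\end{equation}
\end{defn}

The operator $\Omega_{ij}$ is the Casimir element of $\mathfrak{gl}_p$ acting on $V_i\otimes V_j$, and the system \eqref{kz} is integrable \cite{KZ}. When the $V_i$ have level at most $k$, the space $\calB_z$ is the space of genus zero $SU(p)$ conformal blocks of level $k$; see \cite{Be,FSV}. The spaces $\calB_z$ form a bundle $\calB$ which is preserved by \eqref{kz}. We let the connection act trivially on the spin factor $V^*$.

\begin{ex}
Let $p=1$ and $k=0$. The model is then the Ginibre ensemble, and the state \eqref{state} is a multiple of $\prod_i\det(z_i-Z)^{d_i}$. This is the insertion operation of \cite{AKS} with integer charges $d_i$. The flat sections are the multiples of $\prod_{i<j}(z_i-z_j)^{d_id_j}$.
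\end{ex}

\subsection{Main results}
The role of the droplet is played by the disk of radius $\sqrt{n/\kappa}$, and the microscopic scale is $1$. Fix $\eps\in(0,1)$. Let $\calD_n$ be the set of configurations $z$ such that $\kappa|z_i|^2\le(1-\eps)n$ for all $i$, and define
$$U_n(z,z')=\kappa\sum_{i=1}^rd_i\Big(z_i\bar z_i'-k\log\big(1-\tfrac\kappa n z_i\bar z_i'\big)\Big).$$
Our first result is a non-abelian Fisher--Hartwig formula. In the example above it reduces, apart from the value of the constant, to the formula of \cite{BDHK} for integer charges.

\begin{mth}\label{mt1}
There are a positive definite Hermitian form $H$ on $\calB$ which is constant on flat sections, numbers $\calZ_n>0$, and a constant $s_0$, with the following property.

Let $z,z'\in\calD_n$ satisfy $s=s(z')\ge s_0$ and $\max|z_i-z_i'|\le1$. Let $\xi,\xi'$ be flat sections of $V^*\otimes\calB$ over the unit polydisk about $z'$. Then
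$$\big\langle\Psi_z(\xi),\Psi_{z'}(\xi')\big\rangle=\calZ_n\,e^{U_n(z,z')}\Big(\langle\xi,\xi'\rangle_H+O\big(s^{-2}\,|\xi|_H|\xi'|_H\big)\Big),$$
where $\langle\cdot,\cdot\rangle_H$ is the product of $H$ and the standard scalar product on $V^*$.
\end{mth}

Suppose that $\Psi_z:V^*\otimes\calB_z\to\calH_n$ is injective along a path $z(t)$. A family of states $\chi(t)$ in the range of $\Psi_{z(t)}$ is \textit{transported adiabatically} if $\dot\chi(t)$ is orthogonal to that range for all $t$. This is the Berry connection in the form given by Wilczek and Zee \cite{WZ}. Write $\partial U_n=\sum_i\frac{\partial U_n}{\partial z_i}(z,z)\,dz_i$.

\begin{mth}\label{mt2}
The constant $s_0$ can be chosen so that the following holds for all $n$. Let $z(t)$, $0\le t\le1$, be a piecewise smooth path in $\calD_n$ with $s(z(t))\ge s_0$, and let $M$ be the transport along it by the KZ equations. Then each $\Psi_{z(t)}$ is injective on $V^*\otimes\calB_{z(t)}$, and adiabatic transport takes $\Psi_{z(0)}(\xi)$ to
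$$e^{-\int\partial U_n}\,\Psi_{z(1)}(M\xi+\tilde\xi),$$
where
$$|\tilde\xi|_H\le(e^{C\eta}-1)\,|\xi|_H,\qquad \eta=\int_0^1\frac{|\dot z(t)|}{s(z(t))^2}\,dt.$$
\end{mth}

For a fixed braid dilated by a factor $\lambda$ we have $\eta=O(1/\lambda)$, uniformly in $n$. For a braid of macroscopic size the error is thus $O(n^{-1/2})$. If the path is closed up to a permutation of equal charges, then $e^{-\int\partial U_n}$ is a phase. It is a product of one-body terms, namely the Aharonov--Bohm phases of the individual charges. Apart from this phase and the permutation of the spins, \textit{the holonomy is the monodromy}.

\begin{ex}
Let $p=2$ and $V_1=\cdots=V_{2l}=\C^2$. By a theorem of Tsuchiya and Kanie \cite{TK}, the monodromy on $\calB$ is, up to scalars, the Jones representation of the braid group at $q=e^{2\pi i/(k+2)}$. For $k=2$ it has dimension $2^{l-1}$ and is of the Ising type predicted for the Moore--Read state in \cite{NW}. For $k=3$ the dimensions are the Fibonacci numbers $1,2,5,13,\ldots$, and the image is dense in the projective unitary group \cite{FLW}.
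\end{ex}

\begin{rem}
The existence of $H$ says that the KZ connection on conformal blocks is unitary. This is known from the theory of quantum groups \cite{We} and from Hodge theory \cite{Bel,Ra}. We do not use these results, so our argument gives another proof.

For $p=1$, the Berry phase in the matrix model was computed by Tong and Turner \cite{TT}. For $p\ge 2$, the ground state was identified with a conformal block in \cite{DTT}, and the large $n$ current algebra was found in \cite{DTT2}. Those results do not give the Gram matrix of the quasi-hole states.
\end{rem}

\subsection{Outline of the strategy; further results}
We follow the scheme of \cite{AKM,AKS}: we construct limiting kernels and then analyze the Ward equation which they satisfy. The first step is to show that the fusion rules come from normalizability.

\begin{mth}\label{mt3}
Let $n\ge2$ and $v\in V^{SL_p}$. Then $K^k\bfP(z)v$ is a polynomial in $(Z,\phi)$ if and only if $v\in\calB_z$. A flat section which lies in $\calB_z$ at one point does so at every point.
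\end{mth}

The second statement is classical \cite{FSV}, but it will come out of our computations at no cost.

The main idea is to study, instead of $P$, the $N\times p$ matrix polynomial
\begin{equation}\label{defX}
X(w)=(w-Z)^{-1}\phi\,P(w),\qquad \bfX(z)=X(w_1)\otimes\cdots\otimes X(w_d).
\end{equation}
For large $n$, the polynomial $P$ behaves like a Gaussian analytic function whose covariance is given by $X^*X$. By Wick's formula, the Gram matrix then splits into $d!$ terms, which are the limits of the scalar products of $\sigma\bfX(z)v$ with $\bfX(z')v'$.

\begin{mth}\label{mt4}
There are sesquilinear forms $L_\sigma=L_\sigma(z,z')$ on $\calB_z\times\calB_{z'}$, $\sigma\in\Sym_d$, and numbers $\calZ_n'>0$, with the following properties.

On flat sections, $L_\sigma$ is analytic in $z$ and $\bar z'$. The form $|v|_z^2:=L_e(z,z)(v,v)$ is positive definite, and
\begin{equation}\label{herm}
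|L_\sigma(v,v')|\le|v|_z|v'|_{z'},\qquad \overline{L_\sigma(z,z')(v,v')}=L_{\sigma^{-1}}(z',z)(v',v).
\end{equation}
For large $n$, all $z,z'\in\calD_n$, and unit vectors $u,u'\in V^*$,
\begin{multline*}
\frac1{\calZ_n'}\big\langle\Psi_z(u\otimes v),\Psi_{z'}(u'\otimes v')\big\rangle\\
=\sum_{\sigma\in\Sym_d}\langle\sigma u,u'\rangle\,L_\sigma(v,v')\prod_{a=1}^d\big(1-\tfrac\kappa n w_a\bar w'_{\sigma a}\big)^{-k\kappa}+O\Big(\frac{|v|_z|v'|_{z'}}n\Big).
\end{multline*}
\end{mth}

We call the $L_\sigma$ \textit{limiting kernels}. The reason for keeping them apart is that they satisfy a closed linear system, which is our \textit{Ward equation}.

\begin{mth}\label{mt5}
On flat sections we have
\begin{equation}\label{ward}
\frac{\partial L_\sigma}{\partial z_i}=\kappa\sum_{a\in A_i}\Big(\bar w'_{\sigma a}\,L_\sigma+\sum_{b\notin A_i}\frac{L_{\sigma\tau_{ab}}}{w_a-w_b}\Big).
\end{equation}
\end{mth}

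Equation \eqref{ward} forces $L_\sigma$ to be small near the diagonal when $\sigma$ moves a slot from one charge to another. Inserting this in the equation for $L_e$, we find that $L_e$ is nearly a Gaussian factor times a constant. That constant is $H$.

\begin{ex}
Let $p=r=2$, $k\ge1$, $V_1=V_2=\C^2$, and let $v_0$ be the singlet. The flat sections are the multiples of $(z_1-z_2)^{-\kappa}v_0$. Solving \eqref{ward} by power series gives
$$L_e(z,z')(v_0,v_0)=\mathrm{const.}\;e^{\kappa(z_1\bar z_1'+z_2\bar z_2')}\,{}_1F_1\big(-\kappa;1-2\kappa;-\kappa(z_1-z_2)(\bar z_1'-\bar z_2')\big).$$
The pole at $\kappa=1/2$ reflects the absence of these charges at level $k=0$. On the diagonal one finds $L_{\tau_{12}}/L_e\sim|z_1-z_2|^{-2}$, so the order of the error in Theorem \ref{mt1} is attained. This example is not used in the proofs.
\end{ex}

Two of our tools have precedents. The construction of the limiting kernels is a block version of the Hessenberg reduction by which Krishnapur and Vir\'ag \cite{KV} represented the Ginibre characteristic polynomial as a mixture of Gaussian analytic functions. Equation \eqref{ward} is a vector-valued form of the eigenvalue problem for Dunkl operators \cite{Du,Op}. These operators are known to act on equivariant tensor-valued functions of a matrix \cite{CEE}, and their Gaussian scalar product is related to invariant forms on KZ monodromy in \cite{SA}. No result from these papers is assumed.

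\subsection{Plan of the paper}
Section \ref{sec2} contains the normalizability criterion. In Section \ref{sec3} we derive an exact Ward identity and finish the proof of Theorem \ref{mt3}. Theorems \ref{mt4} and \ref{mt5} are proved in Section \ref{sec4}, Theorem \ref{mt1} in Section \ref{sec5}, and Theorem \ref{mt2} in Section \ref{sec6}.

\section{Normalizable states and fusion rules}\label{sec2}

This section gives the first statement of Theorem \ref{mt3}. By \eqref{defP}, the function $X$ in \eqref{defX} is indeed a polynomial in $w$:
\begin{equation}\label{Xq}
X(w)=\sum_{j=0}^{n-1}Z^j\phi\,q_j(w),\qquad q_j(w)=\sum_{i>j}C_i\,w^{i-j-1}.
\end{equation}
We shall often use that $g^{\otimes d}v=(\det g)^lv$ for $g\in GL_p$ and $v\in V^{SL_p}$.

\begin{lem}\label{poly}
For $n\ge2$ and $v\in V^{SL_p}$ the following are equivalent:
\textup{(i)} $v\in\calB_z$;
\textup{(ii)} $K^k\bfX(z)v$ is a polynomial in $(Z,\phi)$;
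\textup{(iii)} $K^k\bfP(z)v$ is a polynomial in $(Z,\phi)$.
\end{lem}

\begin{proof}
If $p=1$, then $P$ and $X$ are polynomials by Cramer's rule. Let $p\ge2$. The functions in (ii) and (iii) are rational, and holomorphic where $K\ne0$. By Hartogs' theorem we may disregard analytic sets of codimension at least $2$.

Put $e_j=Z^{j-1}\phi$ for $1\le j\le n-1$. If the columns of $e_1,\ldots,e_j$ are independent, we can change $Ze_j$ arbitrarily without changing $e_1,\ldots,e_j$. By induction on $j$, the columns of $e_1,\ldots,e_{n-1}$ are therefore independent outside a set of codimension $p+1$. Near a point outside this set, complete them to a basis by a constant $N\times p$ matrix $e_n$. Let $J$ and $G$ be the $e_n$-components of $Ze_{n-1}$ and $Ze_n$. The map $(Z,\phi)\mapsto(J,G)$ is a submersion, and $K$ equals $\det J$ times a non-vanishing holomorphic function.

Write $X(w)=\sum e_jx_j$. By \eqref{Xq} we have $x_n=J$. The $e_n$-component of the equation $(w-Z)X=\phi P$ gives $x_{n-1}=J^{-1}(w-G)J$. The other components express $x_{n-2},\ldots,x_1$ as holomorphic linear combinations of $x_{n-1}$ and $x_n$. Thus $K^k\bfX v$ is holomorphic near our point if and only if the same is true of
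\begin{equation}\label{loc}
(\det J)^k\,\bigotimes_a\begin{pmatrix}J^{-1}(w_a-G)J\\ J\end{pmatrix}v.
\end{equation}

Call a zero of $K$ \textit{generic} if $J$ has rank $p-1$ and its left null vector is not a left eigenvector of $G$. The other zeros lie in a set of codimension at least $2$. For holomorphic invertible matrices $g,h$, replacing $(J,G)$ by $(g^{-1}Jh,\,g^{-1}Gg)$ does not affect the holomorphy of \eqref{loc}. Near a generic zero we may hence assume that
$$J=\diag(\epsilon,1,\ldots,1),\qquad (G_{12},\ldots,G_{1p})=(0,\ldots,0,1),$$
where $\epsilon$ is a local equation for $K=0$.

Let $c_1,\ldots,c_p$ be the columns of the $2p\times p$ matrix in \eqref{loc}, with $w_a=w$. Only $c_p$ has a pole, namely its first entry $-1/\epsilon$. The first entry of $c_1$ is $w-G_{11}$, and its other entries are divisible by $\epsilon$. Therefore the matrix $Y(w)$ with columns
$$\epsilon^{-1}c_1+(w-G_{11})c_p,\quad c_2,\ \ldots,\ c_{p-1},\quad \epsilon c_p$$
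is holomorphic. It has rank $p$ at $\epsilon=0$: the lower halves of the first $p-1$ columns are independent, and the last column is non-zero with vanishing lower half. Moreover
$$(c_1,\ldots,c_p)=Y(w)\,\big(I-\epsilon^{-1}wE\big)\cdot\big(I+\epsilon^{-1}G_{11}E\big)\diag(\epsilon,1,\ldots,1,\epsilon^{-1}).$$
The last two factors lie in $SL_p$ and do not depend on $w$, so they fix $v$. Thus \eqref{loc} equals
$$\Big(\bigotimes_aY(w_a)\Big)\,\epsilon^k\exp(-\epsilon^{-1}T_z)\,v.$$
This is holomorphic if and only if $T_z^{k+1}v=0$. We have shown that (i) implies (ii), and that holomorphy of $K^k\bfX v$ at a single generic zero implies (i).

Since $\phi P=(w-Z)X$, and $\phi$ has rank $p$ outside a set of codimension at least $2$, (ii) implies (iii). Finally, (iii) and \eqref{defX} show that $K^k\bfX v$ is holomorphic wherever no $w_a$ is an eigenvalue of $Z$. There are generic zeros of this kind, since $K$ is unchanged when a small scalar is added to $Z$. Hence (iii) implies (i).
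\end{proof}

\section{An exact Ward identity}\label{sec3}

For a function $F(Z,\phi)$ with values in $(\C^N)^{\otimes d}$, define
$$(\nabla^{(a)}F)_{\ldots\mu\ldots}=\sum_{\nu=1}^N\frac{\partial F_{\ldots\nu\ldots}}{\partial Z_{\nu\mu}},$$
where the displayed index is that of slot $a$. On polynomials, $\nabla^{(a)}$ is the adjoint of $Z^{(a)}$ in $L^2(\gamma)$, by Gaussian integration by parts. We shall compute its action on $K^k\bfX v$. All identities are rational, so we may assume that $K\neq 0$ and that no $w_a$ is an eigenvalue of $Z$.

\subsection{Variation of $K$ and $X$}
Let $\psi$ be the $p\times N$ matrix with $\psi Z^j\phi=0$ for $0\le j<n-1$ and $\psi Z^{n-1}\phi=I$. Put
$$R(\zeta)=(\zeta-Z)^{-1},\qquad \Lambda(\zeta)=\psi R(\zeta).$$
By \eqref{Xq} we have $\psi X=I$, and hence $\Lambda\phi=P^{-1}$. The resolvent identity gives
\begin{equation}\label{res}
R(\zeta)X(w)=\frac{R(\zeta)\phi P(w)-X(w)}{w-\zeta},\qquad \Lambda(\zeta)X(w)=\frac{P(\zeta)^{-1}P(w)-I}{w-\zeta}.
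\end{equation}
We write $\oint$ for the sum of the residues in $\zeta$ at the eigenvalues of $Z$. If $f$ is rational, vanishes at infinity, and has poles only at these eigenvalues, then
\begin{equation}\label{cauchy}
\oint\frac{f(\zeta)}{w-\zeta}=f(w).
\end{equation}
In this section a dot means differentiation in the variable $w$ or $\zeta$.

\begin{lem}\label{vari}
Let $\delta$ denote the derivative with respect to $Z$ in the direction $Y$. Then
$$\delta\log K=\oint\tr\big(\Lambda(\zeta)Y\dot X(\zeta)\big),\qquad \delta X(w)=R(w)YX(w)-X(w)\oint\frac{\Lambda(\zeta)YX(\zeta)}{w-\zeta}.$$
\end{lem}

\begin{proof}
Differentiating $(w-Z)X=\phi P$ gives $\delta X=RYX+XP^{-1}\delta P$. Applying $\psi$, we see that $\Lambda YX+P^{-1}\delta P$ is a polynomial in $w$. The second formula now follows from \eqref{cauchy} with $f=P^{-1}\delta P$.

For the first formula, observe that
$$\oint X\Lambda\,Z^j\phi=\oint\zeta^jXP^{-1}=\oint\zeta^jR\phi=Z^j\phi,$$
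so that $\oint X\Lambda=I$. By \eqref{Xq}, the block rows of $[\phi,\ldots,Z^{n-1}\phi]^{-1}$ are thus $\oint q_j\Lambda$. Therefore
$$\delta\log K=\sum_{i<j}\oint\tr\big(q_j\Lambda Z^{j-1-i}YZ^i\phi\big)=\sum_i\oint\tr\Big(\Lambda YZ^i\phi\sum_{j>i}\zeta^{j-1-i}q_j\Big).$$
The inner sum equals $\dot q_i(\zeta)$.
\end{proof}

\subsection{The identity}
For the moment we let $w_1,\ldots,w_d$ be independent and distinct.

\begin{lem}\label{dunkl}
For each $v\in(\C^p)^{\otimes d}$,
$$K^{-k}\,\nabla^{(a)}(K^k\bfX v)=(k+p)\frac{\partial\bfX}{\partial w_a}v+\sum_{b\ne a}\frac{\bfX\tau_{ab}v-\tau_{ab}\bfX v}{w_a-w_b}.$$
\end{lem}

\begin{proof}
We can assume that $v=v_1\otimes\cdots\otimes v_d$. Put $x_b=X(w_b)v_b$, and pair slot $a$ with a row vector $\theta$. On the factors $K^k$ and $x_b$, $b\ne a$, the operator $\nabla^{(a)}$ then acts as $\delta$ with $Y=x_a\theta$. On the factor $x_a$ it replaces each term $MYx$ of $\delta x_a$ by $(\tr M)\,\theta x$. We use Lemma \ref{vari} and \eqref{res}, noting that the term $-I$ in \eqref{res} never contributes a residue.

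The factor $K^k$ contributes
$$k\oint\theta\dot X(\zeta)\Lambda(\zeta)x_a=k\oint\frac{\theta\dot X(\zeta)P(\zeta)^{-1}P(w_a)v_a}{w_a-\zeta}=k\,\theta\dot X(w_a)v_a.$$

For the factor $x_a$, put $f(\zeta)=\tr\big(P(\zeta)^{-1}P(w_a)\big)\,\theta X(\zeta)v_a$. This function vanishes at infinity, since $X$ has degree $n-1$. The contribution is
$$\tr R(w_a)\,\theta x_a-\oint\frac{f(\zeta)}{(w_a-\zeta)^2}=\tr R(w_a)\,\theta x_a+\dot f(w_a)=p\,\theta\dot X(w_a)v_a.$$
Here we used that $\tr(P^{-1}\dot P)=\tr R$, which follows from $\det P(w)=\det(w-Z)$.

For the factor $x_b$, put $f(\zeta)=X(w_b)P(\zeta)^{-1}P(w_a)v_a\cdot\theta X(\zeta)v_b$. Then
\begin{align*}
\delta x_b&=R(w_b)x_a\cdot\theta x_b-\oint\frac{f(\zeta)}{(w_a-\zeta)(w_b-\zeta)}\\
&=\frac{f(w_b)-x_a\cdot\theta x_b}{w_a-w_b}-\frac{f(w_b)-f(w_a)}{w_a-w_b}
=\frac{X(w_b)v_a\cdot\theta X(w_a)v_b-x_a\cdot\theta x_b}{w_a-w_b}.
\end{align*}
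This is the term with index $b$ in the lemma.
\end{proof}

Now sum the identity over $a\in A_i$. The terms with $b\in A_i$ cancel in pairs, so we can let the $w_a$ return to their positions $z_j$. If $v(z)$ is flat, the terms $\bfX\tau_{ab}v$ add up to $\kappa^{-1}\bfX\,\partial v/\partial z_i$. Thus $\Phi(z)=K^k\bfX(z)v(z)$ satisfies
\begin{equation}\label{wid}
\frac{\partial\Phi}{\partial z_i}=\kappa\sum_{a\in A_i}\Big(\nabla^{(a)}+\sum_{b\notin A_i}\frac{\tau_{ab}}{w_a-w_b}\Big)\Phi.
\end{equation}

The function $\Phi$ is analytic in $z$, with values in a finite-dimensional space of rational functions of $(Z,\phi)$. If $\Phi$ is a polynomial at one point $z$, then by \eqref{wid} so are all its Taylor coefficients there. Hence it is a polynomial at every point. Together with Lemma \ref{poly}, this proves Theorem \ref{mt3}. q.e.d.

\section{Limiting kernels and Ward's equation}\label{sec4}

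We now turn to Theorems \ref{mt4} and \ref{mt5}. We write $K_n,P_n,X_n$ to show the dependence on $n$.

\subsection{Removing one block}
Let $B=(\phi^*\phi)^{1/2}$. The integrands below are invariant under $U(N)$, so after a unitary change of basis depending on $\phi$ we may write
$$\phi=\begin{pmatrix}B\\0\end{pmatrix},\qquad Z=\begin{pmatrix}\Xi\\ \tilde\phi\ \ \tilde Z\end{pmatrix},\qquad \Pi=(I_p\ \ 0).$$
Here $\Xi$ is a standard Gaussian $p\times N$ matrix and $(\tilde Z,\tilde\phi)$ is the model with parameter $n-1$. These are independent of each other and of $B$. We have
\begin{equation}\label{red}
\begin{gathered}
K_n=(\det B)^nK_{n-1},\qquad X_n(w)=\begin{pmatrix}P_{n-1}(w)\\X_{n-1}(w)\end{pmatrix}B,\\
P_n(w)=B^{-1}(w\Pi-\Xi)X_n(w).
\end{gathered}
\end{equation}
The first relation follows by column operations. The other two define polynomials with $(w-Z)X_n=\phi P_n$ and $P_n$ monic of degree $n$, and these properties characterize $P_n$ and $X_n$.

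Fix $v\in\calB_z$. For $S\subset\{1,\ldots,d\}$, let $F_n^S$ be the tensor obtained from $v$ by applying $P_n(w_a)$ in the slots $a\in S$ and $X_n(w_a)$ in the others. Put $F_n=F_n^\emptyset$. Primed symbols refer in the same way to a vector $v'\in\calB_{z'}$. We use the normalization
$$\bfE_nf=\frac1{c_n}\int f\,|K_n|^{2k}\,d\gamma,\qquad \|F\|^2=\bfE_n|F|^2,$$
where $c_0=1$ and $c_n=c_{n-1}\int\det(\phi^*\phi)^{kn+l}\,d\gamma$.

By \eqref{red}, each $F_n^S$ contains the scalar factor $(\det B)^l$. In an integral which is sesquilinear in two such tensors, we absorb these factors and $(\det B)^{2kn}$ into the law of $B$. Then $B^2$ becomes a complex Wishart matrix with
$$m_n=(k+p)n+l$$
degrees of freedom, and the smaller model is integrated by $\bfE_{n-1}$. With this convention,
\begin{equation}\label{chain}
F_n=\bigoplus_SF_{n-1}^S,\qquad F_n^S=\prod_{a\in S}\big(B^{-1}(w_a\Pi-\Xi)\big)^{(a)}F_n,
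\end{equation}
where $F_n$, $B$ and $\Xi$ are independent. In particular $\|F_n\|$ is non-decreasing. All the norms are finite by Lemma \ref{poly} and the first relation in \eqref{chain}.

We need two standard facts. The matrix $B^2/m_n$ is an average of $m_n$ independent matrices with mean $I$, and each fixed moment of its inverse is bounded for large $n$. Taylor's formula therefore gives, for fixed $j$ and large $n$,
\begin{equation}\label{wish}
\sqrt{m_n}\,B^{-1}=I+\Theta,\qquad \bfE\,\Theta=O(n^{-1}),\qquad \bfE\|\Theta\|^j=O(n^{-j/2}).
\end{equation}
Secondly, Wick's formula shows that for a fixed tensor $F$,
\begin{equation}\label{wick}
\bfE\,|\Xi^SF|^2\le|S|!\,p^{|S|}\,|F|^2.
\end{equation}

\subsection{Second moments}
We first show that the top block carries only a fraction $O(1/n)$ of the squared norm in each slot.

\begin{lem}\label{apri}
For large $n$ and all $z\in\calD_n$,
$$\|\Pi^SF_n\|+\|F_n^S\|\le Cn^{-|S|/2}\|F_n\|.$$
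\end{lem}

\begin{proof}
Consider integers $t$ with $n-\sqrt n\le t\le n$. Expand the product in \eqref{chain} and use \eqref{wish}, \eqref{wick}, and the bound $|w_a|^2\le(1-\eps/2)m_t$. With a constant $\theta<1$ we obtain, for $U\ne\emptyset$,
$$\|F_t^U\|\le\theta\,\|\Pi^UF_t\|+C\sum_{T\subsetneq U}n^{-|U\setminus T|/2}\|\Pi^TF_t\|.$$
Let $\eta=An^{-1/2}$, where $A$ is a large constant, and put $y_t=\max_S\eta^{-|S|}\|\Pi^SF_t\|$. Then
\begin{equation}\label{FU}
\|F_t^U\|\le(\theta+C/A)\,\eta^{|U|}y_t,\qquad (U\ne\emptyset).
\end{equation}
By \eqref{chain} we have $\|\Pi^SF_{t+1}\|\le\sum_{U\supset S}\|F_t^U\|$. Hence, for $t<n$,
$$y_{t+1}\le\max\big\{\|F_n\|,\ (\theta+C/A)(1+\eta)^d\,y_t\big\}.$$
For large $A$ and $n$, the factor in front of $y_t$ is at most $(1+\theta)/2$. Initially $y_t\le\eta^{-d}\|F_n\|$, so after $\lfloor\sqrt n\rfloor$ steps we get $y_n\le\|F_n\|$. This and \eqref{FU} prove the lemma.
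\end{proof}

Let $S,S'$ be sets of slots of the same size, and let $\pi$ be a bijection from the complement of $S$ to the complement of $S'$. In the product $F_n^S\otimes\overline{F_n'^{\,S'}}$, contract slot $a$ of the first factor with slot $\pi a$ of the second for each $a\notin S$, and apply $\bfE_n$. We denote the result by $[\pi]_n$. It is an array with free indices $\alpha_a$, $a\in S$, and $\beta_b$, $b\in S'$, in $\{1,\ldots,p\}$. Its entries are bounded by $\|F_n^S\|\,\|F_n'^{\,S'}\|$. For a full permutation $\sigma$ it is the number
$$g_{\sigma,n}=\bfE_n\langle\sigma F_n,F_n'\rangle.$$
Put $Q_n=\|F_n\|\,\|F_n'\|$.

\begin{lem}\label{second}
For large $n$ and all $z,z'\in\calD_n$,
$$[\pi]_n=\sum_{\sigma\supset\pi}g_{\sigma,n}\prod_{a\in S}\frac{\delta(\alpha_a,\beta_{\sigma a})}{m_n-w_a\bar w'_{\sigma a}}+O(n^{-|S|-1}Q_n).$$
Here the sum is over the permutations which extend $\pi$, and $\delta$ is the Kronecker symbol.
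\end{lem}

\begin{proof}
We use induction on $|S|$, for all $\eps$ simultaneously. The case $S=\emptyset$ is trivial. Let $n-\sqrt n\le t\le n$, so that Lemma \ref{apri} applies at times $t$ and $t-1$ with $\eps/2$ in place of $\eps$. We claim that
\begin{equation}\label{rec}
[\pi]_t=m_t^{-|S|}\sum_{\rho\supset\pi}\ \prod_{a\in T}w_a\prod_{b\in T'}\bar w_b'\prod_{a\in S\setminus T}\delta(\alpha_a,\beta_{\rho a})\cdot[\rho]_{t-1}+O(n^{-|S|-1}Q_n).
\end{equation}
Here $\rho$ runs over the partial bijections which extend $\pi$, and $T,T'$ are the complements of its domain and range.

To see this, insert the second relation \eqref{chain} and average over $\Xi$. Wick's formula gives the sum in \eqref{rec}, with $[\rho]_{t-1}$ replaced by the contraction of $\Pi^TF_t$ and $\Pi^{T'}F_t'$ along $\rho$. By Lemma \ref{apri}, each term of this sum is $O(Q_n)$. By \eqref{wish}, the average over $B$ multiplies the array by $m_t^{-|S|}(I+O(n^{-1}))$. Finally $\Pi^TF_t=\bigoplus_{U\supset T}F^U_{t-1}$. In the contraction, the term $U=T$ gives $[\rho]_{t-1}$, and the other terms are $O(n^{-|T|-1}Q_n)$. This proves \eqref{rec}.

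Let $M_t(\pi)$ be the main term in the lemma at time $t$. For $S=\emptyset$, \eqref{rec} says that $g_{\sigma,t}=g_{\sigma,t-1}+O(Q_n/n)$. Hence $M_{t-1}(\rho)=M_t(\rho)+O(n^{-|T|-1}Q_n)$. In view of the identity
$$m^{-|S|}\sum_{T\subset S}\prod_{a\in T}\frac{x_a}{m-x_a}=\prod_{a\in S}\frac1{m-x_a},$$
applied with $x_a=w_a\bar w'_{\sigma a}$, the arrays $M_t$ also satisfy \eqref{rec}.

Subtract the two recursions. The term $\rho=\pi$ has a coefficient of modulus at most $1-\eps/2$, and the other terms are covered by the induction hypothesis. Thus
$$\big|[\pi]_t-M_t(\pi)\big|\le(1-\eps/2)\,\big|[\pi]_{t-1}-M_{t-1}(\pi)\big|+Cn^{-|S|-1}Q_n.$$
The initial difference is $O(Q_n)$, and the lemma follows after $\lfloor\sqrt n\rfloor$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt4}]
Let $z,z'\in\calD_n$ with $n$ large, and let $t\ge n$. Expand $g_{\sigma,t+1}$ by the first relation \eqref{chain}. Apply Lemma \ref{second} to the terms with $|S|=1$ and Lemma \ref{apri} to those with $|S|\ge2$. This gives
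$$g_{\sigma,t+1}=g_{\sigma,t}\Big(1+\sum_a\frac p{m_t-w_a\bar w'_{\sigma a}}\Big)+O(t^{-2}Q_t).$$
Since $m_{t+1}-m_t=1/\kappa$, the quantities
$$h_{\sigma,t}=g_{\sigma,t}\prod_a(m_t-w_a\bar w'_{\sigma a})^{-p\kappa}$$
satisfy
\begin{equation}\label{incr}
h_{\sigma,t+1}-h_{\sigma,t}=O(t^{-2-pd\kappa}Q_t).
\end{equation}

First take $\sigma=e$, $z'=z$ and $v'=v\ne0$. Then $h_{e,t}>0$, because $\psi X=I$ shows that $\bfX(z)$ is injective. Now \eqref{incr} reads $h_{e,t+1}=h_{e,t}(1+O(t^{-2}))$. So $h_{e,t}$ has a positive limit $|v|_z^2$, and $t^{-pd\kappa}\|F_t\|^2$ is comparable to $|v|_z^2$ for all $t\ge n$.

Returning to the general case, we conclude from \eqref{incr} that $h_{\sigma,t}$ has a limit $L_\sigma(v,v')$, and that
\begin{equation}\label{lim}
h_{\sigma,n}=L_\sigma(v,v')+O\big(n^{-1}|v|_z|v'|_{z'}\big),\qquad L_\sigma(v,v')=\lim_{t\to\infty}m_t^{-pd\kappa}g_{\sigma,t}.
\end{equation}
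On flat sections $\|F_n\|$ is continuous in $z$, so $|v|_z$ is locally bounded and the convergence is locally uniform. Analyticity and \eqref{herm} are therefore inherited from $g_{\sigma,t}$.

Finally apply Lemma \ref{second} with $S=\{1,\ldots,d\}$, and pair the free indices with $u$ and $\bar u'$. Since $p\kappa-1=-k\kappa$, \eqref{lim} gives the stated expansion with $\calZ_n'=c_nm_n^{-dk\kappa}$. Replacing $m_n$ by $n/\kappa$ in the product costs only a factor $1+O(1/n)$.
\end{proof}

\subsection{Ward's equation}
\begin{proof}[Proof of Theorem \ref{mt5}]
Apply $\sigma$ to \eqref{wid} and take the scalar product with $K^kF_n'$. Both functions are polynomials, so we can integrate by parts:
$$\frac{\partial g_{\sigma,n}}{\partial z_i}=\kappa\sum_{a\in A_i}\Big(\bfE_n\langle\sigma F_n,Z^{(\sigma a)}F_n'\rangle+\sum_{b\notin A_i}\frac{g_{\sigma\tau_{ab},n}}{w_a-w_b}\Big).$$
By \eqref{red} we have $ZX(w)=wX(w)-\Pi^*(w\Pi-\Xi)X(w)$. The term containing $\Xi$ has mean zero, so
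$$\bfE_n\langle\sigma F_n,Z^{(\sigma a)}F_n'\rangle=\bar w'_{\sigma a}\Big(g_{\sigma,n}-\bfE_n\langle\Pi^{(\sigma a)}\sigma F_n,\Pi^{(\sigma a)}F_n'\rangle\Big).$$
The last term is $O(Q_n/n)$ by Lemma \ref{apri}. Multiply by $m_n^{-pd\kappa}$ and let $n\to\infty$. The derivatives converge since the convergence in \eqref{lim} is locally uniform, and we obtain \eqref{ward}.
\end{proof}

\section{Asymptotics for well separated charges}\label{sec5}

Our next task is to deduce Theorem \ref{mt1} from Ward's equation. Throughout, $v$ and $v'$ are flat sections of $\calB$. We write $w\cdot\bar w'=\sum_aw_a\bar w_a'$ and $|w|^2=w\cdot\bar w$.

\begin{lem}\label{decay}
For all $z,z'$ and $\sigma$,
$$|L_\sigma(z,z')(v,v')|\le\frac{C\,|v|_z|v'|_{z'}}{1+\sum_a|w_a-w'_{\sigma a}|^2}.$$
\end{lem}

\begin{proof}
Continue $v$ and $v'$ along the rays $tz$ and $tz'$, $t>0$, and put
$$f_\sigma(t)=e^{-\kappa t^2(|w|^2+|w'|^2)/2}L_\sigma(tz,tz'),\qquad \mu(t)=e^{-\kappa t^2(|w|^2+|w'|^2)/2}|v|_{tz}|v'|_{tz'}.$$
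By \eqref{herm}, $|f_\sigma|\le\mu$ for all $\sigma$. Multiply \eqref{ward} by $z_i$ and sum over $i$. The terms $(a,b)$ and $(b,a)$ combine, and the denominators disappear. By \eqref{herm} there is a similar equation in $\bar z'$. Adding the two, we get
\begin{equation}\label{ray}
\frac{df_\sigma}{dt}=2t\lambda f_\sigma+\frac\kappa t\sum_{\{a,b\}}\big(f_{\sigma\tau_{ab}}+f_{\tau_{ab}\sigma}\big).
\end{equation}
Here the sum is over unordered pairs of slots which belong to different charges, and
$$\lambda=\kappa\sum_aw_a\bar w'_{\sigma a}-\tfrac\kappa2(|w|^2+|w'|^2),\qquad \re\lambda=-\tfrac\kappa2\sum_a|w_a-w'_{\sigma a}|^2.$$

If $\sigma=e$, $z'=z$ and $v'=v$, then $\lambda=0$ and $\mu=f_e$, so \eqref{ray} gives $|df_e/dt|\le Cf_e/t$. Applying this to both $v$ and $v'$, we see that in general $\mu(t)\le C\mu(1)$ for $1/2\le t\le1$. Variation of constants in \eqref{ray} now yields
$$|f_\sigma(1)|\le C\mu(1)\Big(e^{\frac34\re\lambda}+\int_{1/2}^1e^{(1-t^2)\re\lambda}\,dt\Big)\le\frac{C\mu(1)}{1+|\re\lambda|}.\qedhere$$
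\end{proof}

Now define
$$\Gamma(z,z')=e^{-\kappa w\cdot\bar w'}L_e(z,z').$$

\begin{lem}\label{form}
There is a positive definite Hermitian form $H$ on $\calB$, constant on flat sections, such that for $s=s(z')\ge4$ and $\max|z_i-z_i'|\le1$,
$$\Gamma(z,z')(v,v')=H(v,v')+O\big(s^{-2}|v|_H|v'|_H\big).$$
\end{lem}

\begin{proof}
Take $\sigma=e$, $z'=z$ and $v'=v\ne0$ in \eqref{ray}. Then $f_e(t)=\Gamma(tz,tz)(v,v)$, and Lemma \ref{decay} gives
$$\Big|\frac d{dt}\log f_e(t)\Big|\le\frac C{t^3s(z)^2}.$$
Hence $f_e(t)$ has a positive limit $H_z(v,v)$ as $t\to\infty$, and
\begin{equation}\label{diag}
e^{-\kappa|w|^2}|v|_z^2=\Gamma(z,z)(v,v)=H_z(v,v)\,e^{O(s(z)^{-2})}.
\end{equation}
By polarization, $H_z$ is a positive definite Hermitian form.

Ward's equation for $\sigma=e$ can be written
\begin{equation}\label{dG}
\frac{\partial\Gamma}{\partial z_i}=\kappa\,e^{-\kappa w\cdot\bar w'}\sum_{a\in A_i,\,b\notin A_i}\frac{L_{\tau_{ab}}}{w_a-w_b}.
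\end{equation}
By Lemma \ref{decay}, the gradient of $\log\Gamma(z,z)(v,v)$ is therefore $O(s(z)^{-3})$. If a fixed path is dilated by a factor $t$, the variation of this function along it tends to zero as $t\to\infty$. Thus $H_z(v,v)$ does not depend on $z$.

Now let $z,z'$ be as in the lemma. Then $s(z)\ge s/2$, and \eqref{diag} shows that
\begin{equation}\label{size}
\big|e^{-\kappa w\cdot\bar w'}\big|\,|v|_z|v'|_{z'}\le Ce^{\kappa|w-w'|^2/2}|v|_H|v'|_H\le C|v|_H|v'|_H.
\end{equation}
By Lemma \ref{decay}, the right hand side of \eqref{dG} is $O(s^{-3}|v|_H|v'|_H)$ throughout the unit polydisk about $z'$. Integrate from $z'$ to $z$, and use the polarized form of \eqref{diag} at $z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt1}]
It suffices to consider $\xi=u\otimes v$ and $\xi'=u'\otimes v'$ with $u,u'$ of unit length. Since $z'\in\calD_n$, we have $s^2\le4n/\kappa$. Thus $n$ is large when $s_0$ is large, and $1/n=O(s^{-2})$. We use the expansion in Theorem \ref{mt4}, in which the factors $(1-\kappa w_a\bar w_b'/n)^{-k\kappa}$ are bounded above and below. By \eqref{size}, its error term is of the required size.

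Let $\mathfrak Y\subset\Sym_d$ be the subgroup which preserves each set $A_i$. If $\sigma\notin\mathfrak Y$, then $|w_a-w'_{\sigma a}|\ge s-1$ for some $a$. By Lemma \ref{decay} and \eqref{size}, the corresponding term belongs to the error.

Let $\sigma\in\mathfrak Y$. The compression of $\sigma$ to $V$ commutes with the irreducible action of $U(p)^r$, so it is a scalar $c(\sigma)$. Since $u,u'\in\bar V$, we get $\langle\sigma u,u'\rangle=\overline{c(\sigma)}\langle u,u'\rangle$. Moreover $\sigma\bfX(z)=\bfX(z)\sigma$, and $\bfX(z)^*\bfX(z')$ preserves $V$. Hence
$$\langle\sigma\bfX(z)v,\bfX(z')v'\rangle=\langle\sigma v,\bfX(z)^*\bfX(z')v'\rangle=c(\sigma)\,\langle\bfX(z)v,\bfX(z')v'\rangle,$$
so that $L_\sigma=c(\sigma)L_e$. The terms with $\sigma\in\mathfrak Y$ thus add up to
$$\Big(\sum_{\sigma\in\mathfrak Y}|c(\sigma)|^2\Big)\,e^{U_n(z,z')}\,\langle u,u'\rangle\,\Gamma(z,z')(v,v').$$
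The first factor is at least $|c(e)|^2=1$, and we let $\calZ_n$ be its product with $\calZ_n'$. Lemma \ref{form} finishes the proof.
\end{proof}

\section{Holonomy and monodromy}\label{sec6}

It remains to prove Theorem \ref{mt2}. Choose a basis $\xi_\mu$ of $V^*\otimes\calB_{z(0)}$ which is orthonormal for $\langle\cdot,\cdot\rangle_H$, and continue it along the path as a flat frame. The frame remains orthonormal, and the states $\Psi_z(\xi_\mu)$ are analytic in $z$.

Let $z'$ be a point of the path and put $s=s(z')$. If $s_0$ is large, then so is $n$, and Theorem \ref{mt1} with $\eps/2$ in place of $\eps$ applies to all $z$ in the unit polydisk about $z'$. The Gram matrix $G_{\mu\nu}(z,z')=\langle\Psi_z(\xi_\mu),\Psi_{z'}(\xi_\nu)\rangle$ is therefore of the form
$$G=\calZ_n\,e^{U_n}(I+W),\qquad W=O(s^{-2}).$$
For large $s_0$ it is invertible, which proves that $\Psi_{z'}$ is injective. Since $W$ is analytic in $z$, Cauchy's estimate gives $\partial W/\partial z_i=O(s^{-2})$ at $z=z'$.

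Write $\chi(t)=\sum_\mu c_\mu(t)\Psi_{z(t)}(\xi_\mu)$, where $c$ is a row vector. The condition for adiabatic transport is
$$\dot c\,G+c\sum_i\dot z_i\frac{\partial G}{\partial z_i}=0\qquad\text{at}\quad z=z'=z(t).$$
Hence $b(t)=c(t)\exp\int_0^t\partial U_n$ satisfies
$$\dot b=-b\sum_i\dot z_i\frac{\partial W}{\partial z_i}\,(I+W)^{-1},\qquad |\dot b|\le\frac{C|\dot z|}{s(z)^2}\,|b|.$$
By Gronwall's inequality, $|b(1)-b(0)|\le(e^{C\eta}-1)|b(0)|$. In the flat frame the KZ transport $M$ is the identity matrix, so this is the assertion of Theorem \ref{mt2}. q.e.d.

\end{document}
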